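# Sorting a Poset Optimally Is PSPACE-Complete, Even at the Information-Theoretic Bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** In sorting under partial information, studied since Fredman's work of 1976, we are given a finite poset $P$ and must identify an unknown linear extension by comparing pairs of elements. The optimal worst-case number of comparisons $S(P)$ obeys a simple recursion, and exact results in minimum-comparison sorting have been obtained by evaluating that recursion exhaustively. We prove that deciding whether $S(P)\le K$ is PSPACE-complete. We know of no earlier published hardness result for this problem.

On our hard instances, $S(P)$ either equals the information-theoretic bound $\lceil\log_2 e(P)\rceil$ or exceeds it by one, and a polynomial-time procedure always achieves the larger value. It is therefore PSPACE-complete to decide whether a poset attains its information-theoretic bound. Unless P = PSPACE, no polynomial-time algorithm sorts every poset with the optimal number of comparisons.

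## 1 Introduction

A comparison sort learns an unknown linear order by asking which of two elements is smaller. At every moment its knowledge is a partial order. The general sorting problem therefore starts from a poset $P$ and asks for the hidden linear extension. An antichain gives ordinary sorting, two disjoint chains give merging, and a chain with one further element gives binary search.

Write $S(P)$ for the least number of comparisons that suffices in the worst case, and $e(P)$ for the number of linear extensions. Each comparison has two outcomes, so $S(P)\ge\lceil\log_2e(P)\rceil$. This is the *information-theoretic bound*. It is tight up to a constant factor [11], and $O(\log e(P))$ suitable comparisons can be chosen in polynomial time [10].

**Minimum-comparison sorting.** Exact values are much harder to obtain [12, §5.3]. If $P$ is a chain then $S(P)=0$, and otherwise

$$S(P)=1+\min_{x,y\ \text{incomparable}}\ \max\{S(P+(x<y)),\ S(P+(y<x))\}.\tag{1}$$

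Wells [18] searched this recursion to show that twelve elements need 30 comparisons, one more than the information-theoretic bound. Later computations, including those of Peczarski [14] and of Stober and Weiß [17], determined the optimum for up to 22 elements. Their basic subproblem is whether a given poset can be sorted with a given number of comparisons.

**The complexity question.** Recursion (1) can be evaluated in polynomial space. Computing $e(P)$ is #P-complete [3], but this does not determine the complexity of $S(P)$. We settle that complexity.

**Theorem 1.1 (Main theorem).** *Given a finite poset $P$ and an integer $K$, it is PSPACE-complete to decide whether $S(P)\le K$. Hardness holds under polynomial-time many-one reductions.*

### 1.1 Which part of the problem is hard?

One might suspect that the obstacle is counting linear extensions, or finding a reasonably good strategy. Neither is difficult on our instances. The reduction supplies $K=\lceil\log_2e(P)\rceil$ together with a polynomial-time strategy that uses at most $K+1$ comparisons (Theorem 5.1). The whole difficulty lies in saving the last comparison.

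Two consequences follow. Unless P = PSPACE, no polynomial-time algorithm for sorting under partial information is exactly optimal, even if it never has to report $S(P)$ (Corollary 5.2). Also, $S(P)$ is PSPACE-hard to approximate within an additive $|P|^{1-\delta}$, for every fixed $\delta>0$ (Corollary 5.3).

### 1.2 Proof ideas

**Making the sorter predictable.** A reduction cannot forbid comparisons, since any incomparable pair may be queried. We instead make $e(P)$ so close to $2^K$ that every comparison must split the remaining extensions almost evenly. The poset consists of a long chain and some elements to be inserted into it. Small offsets ensure that two of these elements never form a balanced pair. The sorter is thus reduced to interleaving binary searches, although it may interleave them arbitrarily.

**Lower bounds by pigeonhole.** Suppose an element has $2^k-t$ possible positions, of which more than $t$ are marked. The adversary can then drive its search to a marked position while charging all $k$ comparisons. If some set of elements has fewer marks than members, two members end in the same position, and one more comparison is needed. We call such a set a *trap*.

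**Choices and their order.** An element with $2^k-1$ positions lets the sorter make one of its two extreme positions cheaper. The adversary must avoid that position, which gives an existential choice. A universal choice is the side of a threshold on which an element lands. A row of overlapping elements enforces the quantifier order, because searching one of them too early creates a trap. A final trap exists when the resulting assignment violates a constraint.

### 1.3 Related work

**Sorting under partial information.** Fredman [6] proved $S(P)\le\log_2e(P)+2|P|$. Kahn and Saks [11] proved $S(P)=O(\log e(P))$, and Kahn and Kim [10] achieved this in polynomial time. Faster algorithms are due to Cardinal et al. [4], van der Hoog and Rutschmann [8], and Haeupler et al. [7]. These results do not give the exact optimum.

**Hardness of optimal decision trees.** Finding an optimal decision tree for an explicit table is NP-complete [9]. Decision-tree depth is PSPACE-complete for functions given by circuits [13], as is resolution depth [5]. In those problems the reduction designs the tests or the function to be computed. Here both are fixed, and only the initial order can be designed.

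**Techniques.** Adversaries that move elements down a binary tree of intervals appear in [1, 2]. Ruling out unbalanced comparisons by counting extensions is the classical efficiency argument [12, §5.3.1]. The normal form in Appendix A lets clauses claim unused literals, as in the hardness proof for online stochastic matching in [15]. The only external theorem that we use is the PSPACE-completeness of quantified CNF formulas [16].

## 2 Preliminaries

Posets are given explicitly by their order relations.

> **Poset Sorting**
> *Input:* a finite poset $P$ and an integer $K$.
> *Question:* is $S(P)\le K$?

**Proposition 2.1.** *$S(P)$ can be computed in polynomial space.*

*Proof.* Recursion (1) has depth at most $\binom{|P|}2$. Each level stores one poset and a few counters. ∎

**Backbones and ranges.** Our posets contain a chain, the *backbone*. Its *gaps* are the places where another element could be inserted, and we number them by consecutive integers from left to right. Every other element $x$ is *free* and has an interval $I_x$ of gaps, its *range*. It lies above the backbone elements to the left of $I_x$ and below those to the right. We write

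$$|I_x|=2^{k_x}-t_x$$

and call $t_x$ the *slack* of $x$.

To *insert* $x$ is to locate it, by binary search, in the chain formed by the backbone and the elements inserted so far. An inserted element *hits* $x$ if it has landed in a gap of $I_x$. Each hit adds one candidate position for $x$.

**Observation 2.2.** *An element $x$ with at most $t_x$ hits can be inserted with at most $k_x$ comparisons. If $t_x=1$ and there are no hits, we may also choose either end gap of $I_x$ to be* cheap*, so that landing there costs only $k_x-1$ comparisons.*

For the second statement, merge the first two or the last two leaves of a complete binary tree.

**Example 2.3.** Two free elements with the same range of four gaps give 20 linear extensions, so four comparisons do not suffice. If one range is shortened to three gaps, that element has slack one. Inserting it second then sorts the poset with four comparisons.

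## 3 The poset construction

We define the reduction in Section 3.1 and explain its parts in Section 3.2. The proofs are in Section 4.

**The formula.** A *test formula* $\Psi$ consists of a prefix $Q_1\xi_1\cdots Q_n\xi_n$ and *tests* $T_1,\dots,T_m$. Each $T_j$ is a set of literals on distinct variables, with a threshold $1\le\theta_j\le n$. An assignment *violates* $T_j$ if it makes at least $\theta_j$ of these literals true. The formula is true if the existential player can ensure that no test is violated. We assume the following.

- **(F1)** There is an existential variable, and each literal of an existential variable occurs in exactly one test.
- **(F2)** If $T_j$ contains a negated existential variable, then $\theta_j=|T_j|$.
- **(F3)** If $T_j$ contains an unnegated universal variable, that variable has the smallest index in $T_j$.

Deciding such formulas is PSPACE-hard (Lemma A.1). Let $f_j$ be the index of the unnegated universal variable in $T_j$, or $0$ if there is none. Number the tests so that $f_1\ge\dots\ge f_m$. We call $j$ the *level* of $T_j$.

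### 3.1 Main construction

In Steps 1–3, each free element receives a slack and a *nominal interval* on the real line, whose length is a power of two. Step 4 turns these into ranges.

Variable $\xi_k$ is represented at *station* $k$, centered at the point $56k$. Coordinates at a station are relative to its center.

**Step 1: local elements.** Each station has a *link* $v_k$. An existential station also has a pair $y_k,z_k$. These are the *local* elements, and $N_0$ denotes their number. We order them by station, and within a station as $y_k,z_k,v_k$.

| Element | Nominal interval at station $k$ | Slack |
|---|---|---|
| $y_k$ | $[-1,1]$ | $1$ |
| $z_k$ | $[-3,1]$ | $1$ |
| $v_k$ | $[-120,8]$ | number of earlier local elements at stations $k-2,k-1,k$ |

Put $G=(2n+1)N_0$ and $D=2G$.

**Step 2: bins.** Each station has a *left yard* $(-21,0)$ with *core* $(-7,-6)$, and a *right yard* $(0,26)$ with *core* $(10,11)$. All yards are pairwise disjoint.

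At level $j$, the left yard of station $k$ is *active* if $k>f_j$, and the right yard is active if $k\ge f_j$. An active yard stays active at higher levels. Each yard active at level $j$ receives one element, its *bin of level $j$*, with the following nominal interval.

| Yard | Interval | Condition |
|---|---|---|
| left | $[-17,-1]$ | $\xi_k$ is existential and $\neg\xi_k\in T_j$ |
| left | $[-20,-4]$ | otherwise |
| right | $[1,17]$ | $\xi_k$ is existential and $\xi_k\in T_j$ |
| right | $[1,17]$ | $\xi_k$ is universal and $\neg\xi_k\notin T_j$ |
| right | $[9,25]$ | otherwise |

By (F1) and (F3), an existential station has exactly one bin from the first row and one from the third. These are its *readers* $L_k$ and $R_k$. Every bin contains the core of its yard within one of its halves.

The *capacity* $c_\beta$ of a bin $\beta$ of level $j$ is the sum of $iD$ over the levels $i\le j$ at which its yard is active. Its slack is $c_\beta-1$.

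Let $B_j$ be the number of bins of level at most $j$, and let $A_j$ be the total capacity of the bins of level exactly $j$. Then

$$A_j=\sum_{\operatorname{level}(\beta)\le j}\operatorname{level}(\beta)\,D.\tag{2}$$

**Step 3: guards and fillers.** Call a link $v_k$ *neutral at level $j$* if $k>f_j$ and $\xi_k$ is either existential or absent from $T_j$. Define

$$\kappa_j=\theta_j+\#\{\text{links neutral at level }j\}+\#\{\text{negated existential variables in }T_j\},$$

$$W_j=A_j-B_j-\kappa_j+1.\tag{3}$$

Every level has a bin, and $0\le\kappa_j\le3n$. Hence $G<W_1<\dots<W_m$.

Add *guards* $g_1,\dots,g_G$, where $g_i$ has slack $N_0+i-1$. Then add *fillers* of levels $1,\dots,m$, so that the guards and the fillers of level at most $j$ together number $W_j$. A filler of level $j$ has slack

$$N_0+W_j+B_j-2.$$

Let $N$ be the total number of free elements. All slacks and capacities are at most $4N$. Let $H$ be the least power of two with $H\ge2^{10}N$. Guards and fillers have nominal intervals of length $H$. The guards are centered at point $0$ of station $n$, and the fillers at point $16$ of that station. Both kinds contain all yards and the intervals of all local elements.

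**Step 4: exact ranges.** Set

$$X=H^5,\qquad M=H^{13},\qquad \Delta=H^{15},\qquad U=H^{16},\qquad \varepsilon=H^{-14}.$$

The backbone has gaps $-HU,\dots,HU$. A nominal point $s$ corresponds to gap $sU$.

Choose a prime $p$ with $N<p\le2N$. Give the free elements other than readers distinct *classes* in $\{1,\dots,p-1\}$, with the class of $z_k$ larger than that of $y_k$. Such an element $x$, of class $c$ and nominal interval $[a,a+\lambda]$, has a range of $\lambda U-t_x$ gaps that starts at gap $aU+\lfloor cX/p\rfloor$. Thus $2^{k_x}=\lambda U$.

Let $\ell_k$ and $r_k$ be the first and last gaps of $I_{y_k}$. A reader $x$ has $16U-t_x$ gaps. The range of $L_k$ ends at $\ell_k$, and that of $R_k$ starts at $r_k$. Both readers are given the class of $y_k$. Their first gaps then differ from the formula above by at most $H$.

The range of $z_k$ contains that of $y_k$ and shares at most $X$ gaps with that of $R_k$. We add the relation

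$$z_k<R_k$$

at every existential station. Transitivity adds no further relations, because $I_{z_k}$ both starts and ends before $I_{R_k}$ does.

**Construction 3.1.** The reduction returns this poset $P$ and the integer $K=\sum_xk_x$, summed over the free elements. Both are computable in polynomial time.

### 3.2 How the poset evaluates the formula

The intended sorter first inserts the local elements in order. At an existential station it makes $\ell_k$ cheap to declare $\xi_k$ true, and $r_k$ cheap to declare it false. So $y_k$ can hit only the reader of the true literal without giving away a comparison. At a universal station, the value is the side of the center on which $v_k$ lands.

The midpoint of $v_{k+1}$ is the center of station $k$. To halve its range, the sorter must know how the earlier elements fall around that center. This enforces the quantifier order. The element $z_k$ prevents the sorter from using the slack of $y_k$ to postpone its choice. The added relation prevents $z_k$ from hitting $R_k$ in place of $y_k$.

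Next come the guards and fillers. As they accumulate in a yard, they use up the slack of its bins and force those bins to be inserted. The last filler of level $j$ can afford only $B_j-1$ earlier bins. By (3), the adversary can force $B_j$ bins only if at least $\kappa_j$ local elements lie in the bins of level $j$. This corresponds to a violation of $T_j$.

## 4 Correctness of the reduction

**Theorem 4.1.** *The formula $\Psi$ is true if and only if $S(P)\le K$. In either case, $S(P)\le K+1$.*

In Sections 4.1–4.3 we fix a sorter that always finishes within $K$ comparisons, and we derive a winning existential strategy from it. We may assume that it never asks a comparison whose answer is already implied. Section 4.4 gives the sorting procedures.

### 4.1 Tools

A *cut* is a comparison between a free element and a backbone element. After a sequence of cuts, each free element $x$ is confined to an interval $C_x\subseteq I_x$, its *cell*. Its *budget* $b_x$ is $k_x$ minus the number of its cuts, and its *current slack* is

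$$\tau_x=2^{b_x}-|C_x|.$$

The sorter has $b=\sum_xb_x$ comparisons left. A cut of $x$ divides $C_x$ into a left and a right part, and the slacks $\tau',\tau''$ after the two answers satisfy

$$\tau'+\tau''=\tau_x.\tag{4}$$

Call $x$ and its cell *small* if $2^{b_x}\le M$. An existential station $k$ is *open* while $C_{z_k}$ meets $I_{R_k}$. Universal stations are never open.

**Marks and lists.** The *ordinary marks* are the gaps whose numbers are multiples of $\Delta$, except for the points $\pm1$ of existential stations. Each existential station has three further marks:

$$\ell_k,\qquad r_k,\qquad r'_k=(56k+1)U-3M/4.$$

A *list* is a set of marks that contains at most one of $r_k,r_k'$ for each $k$. The members of a list are at least $\Delta/2$ apart.

The adversary keeps a list $\Lambda_x$ for every free element. We say that $x$ is *held* if

$$|\Lambda_x\cap C_x|>\tau_x.$$

By (4), every cut of a held element has an answer that keeps it held.

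A position reached by cuts is *regular* if:

- **(R1)** every free element is held;
- **(R2)** at every open station, $2^{b_{z_k}}\ge M$, and either $2^{b_{R_k}}\ge M$ or $C_{R_k}$ misses $I_{z_k}$.

A *placement* chooses one gap from each cell. Probabilities below refer to a uniformly random placement.

**Lemma 4.2 (Counting).** *In a regular position, the linear extensions consistent with the answers satisfy the following.*

1. *An event of probability $q$ accounts for at least $(q-\varepsilon)2^b$ extensions.*
2. *For each $x$, there are at least $(1-\varepsilon/4)\,|C_x|\,2^{b-b_x}$ extensions.*
3. *If two given elements share a gap with probability $q$, there are at least $(1+q-\varepsilon)2^b$ extensions.*

*Proof.* By (R1) and the spacing of lists, $\tau_x\le2|C_x|/\Delta$. Hence $|C_x|\ge(1-2/\Delta)2^{b_x}$ for every $x$.

Call a placement *bad* if, for some $k$, it puts both $z_k$ and $R_k$ in $I_{z_k}\cap I_{R_k}$. By (R2), this has probability at most $N(2X/M)^2=4NH^{-16}$. Any other placement puts each $z_k$ in an earlier gap than $R_k$. It therefore gives a linear extension, and it gives at least two if some elements share a gap.

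All three bounds now follow from $2N/\Delta+4NH^{-16}\le\varepsilon/4$. ∎

The *ideal cell* of an element of class $c$ starts as its nominal interval, scaled by $U$ and shifted by $cX/p$. Each cut replaces it by its left or right half, according to the answer. Put $E=10H^3$.

**Lemma 4.3 (Rigidity).** *Suppose that the current position and all earlier positions are regular. Then:*

1. *$|\tau_x|\le\varepsilon2^{b_x}$ for every $x$. A small cell has slack zero and contains a mark of its list.*
2. *Two small cells share less than a quarter of the smaller one.*
3. *Neither answer to the sorter's next comparison has probability above $\frac12+\varepsilon$.*
4. *The ends and the center of every cell are within $E$ of their ideal values. If the next comparison is a cut, it is within $E$ of the ideal center.*
5. *If $b>0$, the sorter makes another comparison, and that comparison is a cut.*

*Proof.* At most $2^b$ extensions remain, and each answer to the next comparison leaves at most $2^{b-1}$.

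(1) Lemma 4.2(2) gives $|C_x|\le(1+\varepsilon)2^{b_x}$, and the lower bound was shown in its proof. For a small cell, $|\tau_x|\le\varepsilon M<1$. So $\tau_x=0$, and (R1) supplies a mark.

(2) By Lemma 4.2(3), two elements share a gap with probability at most $\varepsilon$. The common part of two small cells is therefore at most an $\varepsilon M=1/H$ fraction of either.

(3) This is Lemma 4.2(1).

(4) The first gap of a cell starts within $H$ of its ideal value. A left answer does not change this error. A right answer changes it by at most the sum of the absolute slacks before and after the cut. By (1), the total error is at most $H+4\varepsilon HU\le5H^3$. The errors of the center and the last gap are then at most $7H^3$. By (3), a cut is within $\varepsilon|C_x|+1\le2H^3$ of the center.

(5) If $b>0$, Lemma 4.2(1) leaves at least two extensions, so the sorter continues. Suppose it compares two free elements $x,x'$, with $b_x\le b_{x'}$. Their cells intersect, since otherwise the answer is implied. If both are small, (2) gives one answer probability at least $3/4$, contrary to (3). So $x'$ is not small.

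We claim that the distance $d$ between the two centers is at least $4H^3$. Let $c,c'$ be the classes, and recall that $p\le H/512$.

*Case 1: $c=c'$.* The two elements are among $L_k,y_k,R_k$ for one $k$, and their ranges meet only end to end. Hence $d\ge M/2$.

*Case 2: $c\ne c'$ and $2^{b_x}\ge X/(4p)$.* Put $s=\min\{2^{b_x-1},X\}$. Modulo $s$, the ideal centers are congruent to $cX/p$ and $c'X/p$. The integer $(c-c')X/s$ is not divisible by the odd prime $p$, so the ideal centers are at least $s/p$ apart. Thus
$$d\ge X/(8p^2)-2E\ge4H^3.$$

*Case 3: $c\ne c'$ and $2^{b_x}<X/(4p)$.* By (1), $C_x$ contains a mark $\sigma$. Modulo $X$, this mark is within $3$ of $c''X/p$, where $c''$ is the class of $y_k$ if $\sigma\in\{\ell_k,r_k\}$, and $c''=0$ otherwise. The ideal center of $x'$ is congruent to $c'X/p$ modulo $X$. If $c''\ne c'$, then
$$d\ge X/p-X/(4p)-E-3\ge4H^3.$$
If $c''=c'$, then $\sigma$ is an end gap of $I_{x'}$ or lies outside it, and $d\ge M/2-X$.

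This proves the claim. Let $Z$ be the difference of the two gap numbers, with the sign chosen so that its mean is $d$. The distribution of $Z$ is symmetric and unimodal about $d$, and it is supported on at most $2HU$ integers. Therefore

$$\Pr[Z>0]=\frac12+\frac12\Pr[0<Z<2d]\ \ge\ \frac12+\frac{7H^3}{4HU}\ >\ \frac12+\varepsilon,$$

contrary to (3). ∎

The offsets and errors are negligible compared with $U$. From now on we describe cuts by their nominal positions.

A *trap* is a set $\mathcal T$ of free elements such that

$$\Bigl|\bigcup_{x\in\mathcal T}(\Lambda_x\cap C_x)\Bigr|<|\mathcal T|.$$

To use a trap, we must keep $z_k$ and $R_k$ apart. Call the lists *safe* if, at every open station,

- $r_k\notin\Lambda_{R_k}$, and
- $r_k\in\Lambda_{z_k}$ only if $C_{y_k}$ contains $r_k$ but not $r_k'$.

**Lemma 4.4 (Traps).** *No play through regular positions reaches a position with safe lists and a trap.*

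*Proof.* From such a position, let the adversary fix the lists and always give an answer that keeps the cut element held. We check that safety and (R2) persist.

If $C_{y_k}$ contains $r_k$ but not $r_k'$, then by Lemma 4.3(1) it is small and has at most $M/2$ gaps. Its only mark is $r_k$, so it keeps that gap from then on. A station that is not open cannot reopen. Hence safety persists.

Condition (R2) can fail only through a cut of $R_k$ or $z_k$, at an open station, when that element has $2^{b_x}=M$.

- Suppose the element is $R_k$ and its cell meets $I_{z_k}$. The only mark that this cell can contain is $r_k$, which is not in its list. This contradicts Lemma 4.3(1).
- Suppose the element is $z_k$. Its cell has $M$ gaps and ends within $X$ of $r_k$, so its only marks are $r_k$ and $r'_k$. If $r_k\in\Lambda_{z_k}$, safety puts the small cell $C_{y_k}$ inside $C_{z_k}$, contrary to Lemma 4.3(2). So $z_k$ is held by $r'_k$. By Lemma 4.3(3), the cut is an exact halving. The half containing $r'_k$ lies to the left of $r_k$, so the station ceases to be open.

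By Lemma 4.3(5), play continues by cuts until $b=0$. Every cell is then a single gap from its list. Two members of the trap have the same cell, contrary to Lemma 4.3(2). ∎

### 4.2 Forcing the quantifier order

Call station $k$ *ready* if $v_k$ has been cut and the station is not open. We describe an adversary that plays until station $n$ is ready or a trap appears. It takes the values of universal variables from an arbitrary opponent.

**Homes.** Extend the order of the local elements by $g_1,\dots,g_G$, and call all these elements *sequential*. Each has a mark, its *home*. Initially the homes are $r_k$ for $y_k$, $\ell_k$ for $z_k$, and point $-7$ of station $k$ for $v_k$. The guards have distinct ordinary marks in $(17,18)$ at station $n$.

The lists are as follows.

- The elements $y_k,z_k$ both start with the two homes of their pair.
- A link or guard has its own home and the homes of all earlier sequential elements. These lists are updated whenever a home moves.
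- Bins and fillers start with all ordinary marks.

The range of each sequential element $x$ contains exactly $t_x+1$ marks of its list. The range of a bin or filler contains more than $4N$ ordinary marks. So the initial position is regular.

The three station centers in the nominal interval of a link are at distances $8$, $64$ and $120$ from its left end. Lemma 4.3(4) therefore gives the following fact.

> **(∗)** Until a link is cut at the center of a station, its cell contains all of the interval $[-7,7]$ of that station or none of it.

The first cut of $v_{k+1}$ is at the center of station $k$. The first cut of a guard is at the center of station $n$.

**The rules.** When the sorter cuts $x$, the adversary uses the first applicable rule. As before, $\tau'$ and $\tau''$ are the slacks of the left and right parts.

**Rule 1 (a premature cut).** Here $x$ is a link or guard, the cut is at the center of a station $k\ge1$, and either that station is open, or $x$ comes after $v_k$ and $v_k$ is uncut.

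Let $q=z_k$ if the station is open, and $q=v_k$ otherwise. Among the homes of the elements before $x$ other than $q$, let $\alpha'$ lie in the left part and $\alpha''$ in the right part. Since $x$ is held,
$$\tau'+\tau''\le\alpha'+\alpha''+1.$$
Thus $\tau'\le\alpha'$ or $\tau''\le\alpha''$. Choose such a part, and move the home of $q$ to whichever of the points $\pm\frac14$ lies in it. Remove the home of $x$ from $\Lambda_x$. If $q=z_k$, give both $y_k$ and $z_k$ the two current homes of the pair.

**Rule 2 (a universal choice).** This is the first cut of $v_k$, and $\xi_k$ is universal. Ask the opponent for the value of $\xi_k$. If it is true, move the home of $v_k$ to point $2$. Then answer so that $v_k$ stays held.

**Rule 3 (an existential choice).** This is the first cut in the pair $y_k,z_k$. Since $\tau'+\tau''=1$, exactly one part has nonpositive slack. Choose that part, and update as follows.

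| Cut element | Part | $\xi_k$ | Homes of $y_k,z_k$ | $\Lambda_{y_k}$ | $\Lambda_{z_k}$ |
|---|---|---|---|---|---|
| $y_k$ | left | false | $\ell_k,\ -2$ | $\{\ell_k\}$ | $\{-2,\ell_k\}$ |
| $y_k$ | right | true | $r_k,\ \ell_k$ | $\{r_k\}$ | $\{\ell_k,r_k\}$ |
| $z_k$ | left | true | $r_k,\ \ell_k$ | $\{\ell_k,r_k\}$ | $\{\ell_k\}$ |
| $z_k$ | right | true | $r_k,\ -\frac12$ | $\{-\frac12,r_k\}$ | $\{-\frac12\}$ |

In the third row, the left part contains $\ell_k$ because $z_k$ has the larger class and $X/p>E+1$.

**Rule 4 (the first cut of a bin or filler).** Let $\Gamma_\beta$ be the first $c_\beta-N_0$ ordinary marks in the core of the yard of a bin $\beta$. For a filler $x$ of level $j$, let $\Gamma_x$ be the union of these sets over the bins of level $j$. In either case, one part of the cut contains $\Gamma_x$.

- If the other part has slack at least $G$, choose the part containing $\Gamma_x$, and set $\Lambda_x=\Gamma_x$.
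- Otherwise choose the other part. Move the homes of the guards to $G$ ordinary marks in it that lie in the range of every guard and are not local homes. Make these marks the list of $x$.

**Rule 5.** In all other cases, answer so that $x$ stays held.

**Lemma 4.5 (Quantifier order).** *Against any opponent, this play stays regular and reaches a position in which all stations are ready and all guards are uncut. All variables then have values. When the opponent is asked for $\xi_k$, the values of $\xi_1,\dots,\xi_{k-1}$ are already fixed.*

*Proof.* We argue by induction along the play, stopping at the first trap.

*Order.* We show below that Rule 1 creates a trap. Until it applies, $v_{k+1}$ is first cut only after station $k$ is ready, and no guard is cut. Stations therefore become ready in order. A ready station has a value, which gives the claim about the opponent. Moreover, no link has been cut at the center of an open station. By (∗), moving a home in Rules 1–3 keeps every other link and guard held.

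*Open stations.* As long as no trap has appeared, an open station has two properties:

- $z_k$ is uncut, or its cell is the right part of its first cut and has nonpositive slack;
- $y_k$ is uncut, or its cell contains its home and has nonpositive slack.

Indeed, an element whose cell misses its list is a trap by itself. In the first two rows of Rule 3, a left answer for $z_k$ closes the station. A right answer leaves the pair at most one listed mark, which is a trap. In the third row the station is already closed. In the fourth row, the next cut of $z_k$ is at point $0$, and it either closes the station or loses the mark $-\frac12$. A left answer to the first cut of $y_k$ in that row leaves the pair only the mark $-\frac12$.

*Rule 1.* The chosen part contains more marks of the new list than its slack, so $x$ is held. If $q=v_k$, then $q$ is uncut and stays held. If $q=z_k$, the two properties above show that $y_k$ and $z_k$ stay held. The sequential elements up to and including $x$ now use only the homes of the elements before $x$. They form a trap.

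*Rule 4.* In its first case, the new slack is at most $t_x-G$. For a bin this is less than $c_x-N_0=|\Gamma_x|$. For a filler of level $j$, equation (3) gives
$$t_x-G=A_j+N_0-\kappa_j-1-G<A_j-2nN_0\le|\Gamma_x|.$$
So $x$ is held. In the second case, $x$ is held by the $G$ new homes, and the uncut guards remain held. The sequential elements together with $x$ form a trap.

*Regularity.* Rules 2, 3 and 5 preserve (R1) by their definitions. At an open station, $z_k$ has been cut at most twice, even after a move that creates a trap. The reader $R_k$ has been cut at most once, or it lies in the right part of its first cut. Thus (R2) also holds.

*Excluding traps.* Suppose a trap appears. Delete from each list the marks outside its cell. At each open station, replace $r_k$ by $r'_k$ in all lists, unless $C_{y_k}$ contains $r_k$ but not $r'_k$.

Every cell affected by this replacement contains $r_k'$. For $y_k$ this is the stated condition. For $z_k$ it holds because there have been at most two cuts. For links and guards it follows from (∗), allowing for one last cut at the center. So all elements remain held, and the trap remains a trap.

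Readers have only ordinary marks in their lists, so the lists are now safe. This contradicts Lemma 4.4.

Finally, Lemma 4.3(5) keeps the play going while $b>0$. If $b=0$, every link has been cut, and by (R2) no station is open. Hence station $n$ eventually becomes ready. ∎

### 4.3 A violated test gives a trap

**Lemma 4.6.** *The assignment produced in Lemma 4.5 violates no test.*

*Proof.* Suppose it violates $T_j$. For a bin $\beta$ of level $j$, let $h_\beta$ count the local homes in $I_\beta$. The following homes lie in bins of level $j$:

- the home of every neutral link;
- the home of $v_k$, for each true universal literal of $T_j$ on $\xi_k$;
- the home of $y_k$, for each true existential literal of $T_j$ on $\xi_k$;
- the home $-2$ of $z_k$, for each existential literal $\neg\xi_k\in T_j$. These literals are all true by (F2).

Hence $\sum_\beta h_\beta\ge\kappa_j$.

Let $\Sigma$ consist of all local homes and, for each bin $\beta$ of level $j$, the first $c_\beta-h_\beta$ ordinary marks of its core. Cores contain no local homes, so

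$$|\Sigma|=N_0+A_j-\sum_\beta h_\beta\le N_0+W_j+B_j-1.$$

Add further core marks until equality holds.

Let $\mathcal T$ consist of the local elements, the guards, and the fillers and bins of level at most $j$. Then $|\mathcal T|=|\Sigma|+1$. Each member is held by a subset of $\Sigma$:

- Local elements keep their lists, which consist of local homes.
- Bins and fillers that have been cut keep their lists $\Gamma_x$, which are subsets of $\Sigma$.
- Guards and uncut fillers receive the list $\Sigma$. Their ranges contain it, and their slacks are less than $|\Sigma|$.
- Uncut bins also receive $\Sigma$. A bin $\beta$ of level $j$ contains at least $c_\beta$ of its marks. A bin of lower level in the same yard contains at least $c_\beta-N_0$ of them, and has capacity at most $c_\beta-D$.

Thus $\mathcal T$ is a trap. No station is open, so the lists are safe. This contradicts Lemma 4.4. ∎

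### 4.4 The sorting procedure

We no longer assume that a sorter is given. Consider the following insertion order.

First insert the local elements in order. Each has at most as many hits as its slack. For a bin $\beta$, let $a_\beta$ be the number of local elements that landed in $I_\beta$, not counting $z_k$ when $\beta=R_k$. This omission is justified because, if $z_k$ lands in $I_{R_k}$, the relation $z_k<R_k$ removes at least one candidate position for $R_k$.

Next insert the guards in order, and then the fillers by increasing level. For each yard $Y$, let $\mu_Y$ count the nonlocal free elements that have landed in it. Whenever an uninserted bin $\beta$ of $Y$ satisfies

$$\mu_Y=c_\beta-1-a_\beta,\tag{5}$$

insert it immediately. After the fillers, insert the remaining bins by increasing level.

Within a yard, the thresholds in (5) increase by at least $D-N_0$, and the first exceeds $G$. Hence every bin $\beta$ costs at most $k_\beta$ comparisons. No bin precedes a guard, so every guard also has at most as many hits as its slack. It remains to consider the fillers.

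**Lemma 4.7 (Forced bins).** *At most $B_j$ bins precede any filler of level $j$. Equality requires $\sum_{\operatorname{level}(\beta)=j}a_\beta\ge\kappa_j$. The same holds if $g_G$ is postponed to the very end.*

*Proof.* Let $\mathcal B$ be the set of bins that precede the filler. In each yard they form an initial segment by level. Let $a$ be the sum of $a_\beta$ over the last inserted bin of each yard that has one. The yards are disjoint, so $a\le N_0$.

After $\beta$ is inserted, its yard has $\mu_Y\ge c_\beta-a_\beta$. On the other hand, $\sum_Y\mu_Y\le W_j-1+|\mathcal B|$. Put $w(\beta)=\operatorname{level}(\beta)D-1$. Using (2) and (3), we obtain

$$\sum_{\beta\in\mathcal B}w(\beta)\ \le\ \sum_{\operatorname{level}(\beta)\le j}w(\beta)-\kappa_j+a.\tag{6}$$

Suppose $|\mathcal B|\ge B_j$. If $\mathcal B$ is not exactly the set of bins of level at most $j$, its weight exceeds the weight of that set by at least $D>N_0$. This contradicts (6). So the two sets are equal, and (6) gives $a\ge\kappa_j$. ∎

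**Lemma 4.8.** *There is a polynomial-time procedure that sorts $P$ with at most $K+1$ comparisons. If $\Psi$ is true, then $S(P)\le K$.*

*Proof.* Postpone $g_G$ to the end. By Lemma 4.7, a filler of level $j$ then has at most $N_0+(W_j-2)+B_j$ hits, which is its slack. The postponed guard has fewer than $N$ hits and needs at most one extra comparison. This proves the first statement.

Now let $\Psi$ be true, and follow a winning existential strategy while inserting the local elements. At an existential station, make $\ell_k$ cheap if the strategy chooses true, and $r_k$ cheap otherwise. At a universal station, regard $\xi_k$ as true exactly when $v_k$ lands to the right of the center.

If some $y_k$ lands in its cheap gap, we have saved a comparison. Postponing $g_G$ then gives a total of at most $K$.

Otherwise, fix $j$ and consider what contributes to $\sum_{\operatorname{level}(\beta)=j}a_\beta$. Each local element contributes at most once.

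- A link $v_k$ with $k<f_j$ cannot reach a bin of level $j$.
- The link $v_{f_j}$, when $f_j>0$, contributes only if it lands right of its center. Its literal is then true.
- If $\xi_k$ is universal and $\neg\xi_k\in T_j$, the right bin at station $k$ starts beyond the range of $v_k$. So $v_k$ contributes only if $\neg\xi_k$ is true.
- All other links are neutral.
- An element $y_k$ contributes only through the reader of a true literal of $T_j$.
- An element $z_k$ contributes only if $\neg\xi_k\in T_j$.

Fewer than $\theta_j$ literals of $T_j$ are true, so the sum is less than $\kappa_j$. By Lemma 4.7, at most $B_j-1$ bins precede a filler of level $j$. Without postponing a guard, that filler has at most $N_0+(W_j-1)+(B_j-1)$ hits, which is again its slack. The total is at most $K$. ∎

### 4.5 Proof of correctness

*Proof of Theorem 4.1.* Lemma 4.8 gives both upper bounds. If $S(P)\le K$, run a sorter that achieves this against the adversary of Section 4.2. By Lemma 4.5, Rule 3 fixes each existential value before any later universal value is revealed. This defines an existential strategy, and Lemma 4.6 shows that it wins. ∎

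*Proof of Theorem 1.1.* Proposition 2.1 gives membership. Lemma A.1, Construction 3.1 and Theorem 4.1 give hardness. ∎

## 5 Nearly optimal versus optimal sorting

The instances of the reduction are as close to the information-theoretic bound as hardness allows.

**Theorem 5.1 (Tight hard instances).** *Construction 3.1 satisfies $K=\lceil\log_2e(P)\rceil$, and its poset comes with a polynomial-time procedure that uses at most $K+1$ comparisons. Consequently, deciding whether $S(P)=\lceil\log_2e(P)\rceil$ is PSPACE-complete.*

*Proof.* Lemma 4.2 does not depend on a sorter. Applied to the initial position, it gives $e(P)\ge(1-\varepsilon)2^K>2^{K-1}$.

For the upper bound, use the insertion order of Section 4.4 without postponement. By Lemma 4.7, a filler always has at most $HU+1$ candidate positions. Each $y_k$ has $2U-1$, and every other element $x$ has at most $2^{k_x}$. Therefore

$$e(P)\le2^K\Bigl(1-\frac1{2U}\Bigr)\Bigl(1+\frac1{HU}\Bigr)^N<2^K.$$

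The procedure is that of Lemma 4.8. Hardness follows from Theorem 4.1. Membership holds because both $S(P)$ and $e(P)$ can be computed in polynomial space. ∎

**Corollary 5.2.** *If a deterministic polynomial-time algorithm sorts every given poset $P$ with at most $S(P)$ comparisons, then P = PSPACE.*

*Proof.* Given a true test formula, simulate the algorithm against the adversary of Section 4.2. Rules 1–5 take polynomial time, so this gives a polynomial-time winning existential strategy. Lemma A.1 transfers the strategy to any true quantified CNF formula. Adding innermost existential variables extends this to arbitrary quantifier-free parts.

Now let $\Phi$ be any quantified formula. Construct these strategies for both $\Phi$ and its negation, with a time limit and arbitrary moves if a simulation fails. Play them against each other. One of the two formulas is true, and its strategy wins. The outcome of this single play decides $\Phi$. ∎

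**Corollary 5.3.** *For every fixed $\delta>0$, approximating $S(P)$ within an additive $|P|^{1-\delta}$ is PSPACE-hard.*

*Proof.* Stack $q$ copies of the poset of Construction 3.1, each entirely below the next. Every useful comparison lies within one copy, so induction on (1) shows that the sorting numbers add. The resulting value is $qK$ or $q(K+1)$, according to whether $\Psi$ is true or false. Take $q$ to be a sufficiently large fixed power of the size of one copy. ∎

## 6 Discussion and open problems

Sorting under partial information can be done efficiently within a constant factor of the optimum, but its exact optimum is PSPACE-complete. The recursion used in exhaustive sorting searches thus admits no general polynomial-time shortcut unless P = PSPACE. The theorem concerns arbitrary input posets and does not determine $S(P)$ for antichains.

We leave three questions.

- *Interval orders.* Deleting the pairwise disjoint relations $z_k<R_k$ turns our poset into an interval order. Is the problem PSPACE-complete on interval orders themselves?
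- *Bounded width.* The guards form a large antichain. What is the complexity for posets of width two, that is, for merging under partial information?
- *Average cost.* Is it PSPACE-hard to minimize the expected number of comparisons for a uniformly random linear extension?

## Appendix A. The normal form

Deciding a closed prenex formula with a CNF matrix is PSPACE-complete [16]. We may assume that it has at least one variable and one clause.

**Lemma A.1.** *Such a formula $\Phi$ can be transformed in polynomial time into an equivalent test formula $\Psi$ satisfying (F1)–(F3). A winning existential strategy for $\Psi$ gives one for $\Phi$, with polynomial overhead.*

*Proof.* Let $\Phi$ have variables $a_1,a_2,\dots$ and clauses $F_1,\dots,F_h$. For each literal $\lambda$, introduce an existential *flag* $\varphi_\lambda$, intended to say that $\lambda$ is false. In the prefix, replace

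$$\exists a_i\ \text{ by }\ \exists\varphi_{a_i}\exists\varphi_{\neg a_i},\qquad\qquad \forall a_i\ \text{ by }\ \forall a_i\,\exists\varphi_{a_i}\exists\varphi_{\neg a_i}.$$

Append universal variables $s_1,\dots,s_h$. Then append existential variables $w_{j,\lambda}$, one for each literal $\lambda\in F_j$. The tests are as follows.

| For each | Literals | Threshold |
|---|---|---|
| existential $a_i$ | $\neg\varphi_{a_i},\ \neg\varphi_{\neg a_i}$ | $2$ |
| universal $a_i$ | $a_i,\ \neg\varphi_{\neg a_i}$ | $2$ |
| universal $a_i$ | $\neg a_i,\ \neg\varphi_{a_i}$ | $2$ |
| clause $F_j$ | $s_j,\ \neg s_{j+1},\dots,\neg s_h$, and $\neg w_{j,\lambda}$ for $\lambda\in F_j$ | all |
| literal $\lambda$ | $\varphi_\lambda$, and $w_{j,\lambda}$ for $F_j\ni\lambda$ | $2$ |

Conditions (F1)–(F3) can be read from the table.

Suppose $\Phi$ is true. Follow a winning strategy for it and flag exactly the false literals. If some $s_j$ is true, take the largest such $j$ and set $w_{j,\lambda}$ for one true literal $\lambda\in F_j$. Make all other $w$-variables false. No test is violated.

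Conversely, take a winning strategy for $\Psi$. Give an existential variable $a_i$ the value of $\varphi_{\neg a_i}$. The first three rows ensure that every false literal is flagged. Suppose a clause $F_j$ ends up false, and let the opponent make $s_j$ true and all other $s$-variables false. The test for $F_j$ then forces some $w_{j,\lambda}$ to be true. Since $\lambda$ is flagged, its own test is violated, a contradiction. Hence the derived strategy wins $\Phi$. ∎
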